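\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FH{\mathsf{FH}}
\newcommand\cz{\mathsf{c}_0}
\newcommand\rest{\mathord{\upharpoonright}}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\Emb{Emb}
\DeclareMathOperator\tp{tp}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\inte{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The exact strength of first-order rigidity]{The exact strength of first-order rigidity for homeomorphism groups of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson, Koberda, de la Nuez Gonz\'alez and Rosendal showed that under V=L, a connected manifold is determined by the first-order theory of its homeomorphism group, and a homeomorphism is determined up to conjugacy by its type. We replace V=L in the first statement by a necessary and sufficient hypothesis. First-order rigidity of all manifolds is equivalent, in ZFC, to the assertion that second-order equivalent countable structures are isomorphic. It is also equivalent to first-order rigidity in any one dimension greater than one, and to type rigidity in dimension one. By contrast, we construct a model of ZFC in which all manifolds are first-order rigid and type rigidity fails for every manifold of dimension greater than one. In a second model, both forms of rigidity hold for all manifolds although the reals have no definable well-ordering.
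\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper identifies the set-theoretic hypothesis that is needed in order to recognize a manifold $M$ from the first-order theory of the abstract group $\Homeo(M)$. Unless we say otherwise, manifolds are topological, connected, Hausdorff, second countable, of positive dimension and without boundary.

The group $\Homeo(M)$ is \emph{first-order rigid} if every manifold $N$ with $\Homeo(N)\equiv\Homeo(M)$ is homeomorphic to $M$. We call it \emph{type rigid} if any two elements $g,h$ with the same first-order type, $\tp(g)=\tp(h)$, are conjugate.

Kim, Koberda and de la Nuez Gonz\'alez~\cite{KKN} proved first-order rigidity among compact manifolds. Hanson, Koberda, de la Nuez Gonz\'alez and Rosendal~\cite{HKNR} then settled a conjecture of Rubin by showing that V=L implies both forms of rigidity for all manifolds. They also showed that if projective sets have the Baire property, then first-order rigidity fails in every dimension $d\geqslant2$ and type rigidity fails for every manifold. Their positive results use V=L through a parameter-free projective well-ordering of the reals.

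The exact hypothesis turns out to be one which has been studied in second-order logic. We call it the \emph{Fra\"iss\'e hypothesis}.
\begin{quote}
$\FH$: two countable structures in the same finite language which have the same second-order theory are isomorphic.
\end{quote}
Fra\"iss\'e conjectured this for ordinals. Ajtai~\cite{Ajtai} proved that $\FH$ holds in $L$ and fails after a Cohen real is added; see~\cite{SVW} for the history. That second-order equivalence might lie behind Rubin's conjecture is suggested in the introduction of~\cite{KKN}.

Fix a standard Cantor set $\mathcal C\subseteq S^1\subseteq S^2\subseteq\cdots$. Our first result is a theorem of ZFC.

\begin{thm}\label{thm:exact}
The following are equivalent, for each $d\geqslant 2$.
\begin{enumerate}
\item $\FH$ holds.
\item $\Homeo(M)$ is first-order rigid for every manifold $M$.
\item For all compact $K,K'\subseteq\mathcal C$, if $\Homeo(S^d\setminus K)\equiv\Homeo(S^d\setminus K')$, then $S^d\setminus K\cong S^d\setminus K'$.
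\item $\Homeo(\R)$ and $\Homeo(S^1)$ are type rigid.
\end{enumerate}
\end{thm}

In particular, a failure of first-order rigidity in any dimension produces one in every dimension greater than one, including all the lower ones. Type rigidity of a single familiar manifold already suffices for these statements:

\begin{thm}\label{thm:type-implies}
Let $M$ be a closed manifold or a Euclidean space. If $\Homeo(M)$ is type rigid, then $\FH$ holds.
\end{thm}

One would like to add type rigidity in all dimensions, and the existence of a definable well-ordering of the reals, to the list in Theorem~\ref{thm:exact}. Neither can be added.

\begin{thm}\label{thm:separate}
There is a ccc forcing extension of $L$ in which, for every manifold $M$, the group $\Homeo(M)$ is first-order rigid, and is type rigid if and only if $\dim M=1$.
\end{thm}

\begin{thm}\label{thm:no-wo}
There is a ccc forcing extension of $L$ in which $\Homeo(M)$ is first-order rigid and type rigid for every manifold $M$, and in which no well-ordering of the reals is definable from ordinals and a real.
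\end{thm}

Thus, if ZFC is consistent, neither of the first two implications in
\[
\begin{gathered}\text{parameter-free}\\ \text{projective well-ordering}\end{gathered}
\ \Longrightarrow\
\begin{gathered}\text{type}\\ \text{rigidity}\end{gathered}
\ \Longrightarrow\
\begin{gathered}\text{first-order}\\ \text{rigidity}\end{gathered}
\ \Longleftrightarrow\ \FH
\]
can be reversed. Here rigidity is asserted for all manifolds, and the first implication is the argument of~\cite{HKNR}. Both of our models satisfy $2^{\aleph_0}=\aleph_2$. We know of no earlier model of $\FH$ without a definable well-ordering of the reals. We do not determine whether type rigidity in dimension two implies type rigidity in all dimensions.

The proof of Theorem~\ref{thm:exact} combines the interpretation results of~\cite{HKNR} with a classification of manifolds by countable structures. Borel classifications of this kind are due to Bergfalk--Smythe~\cite{BS} in dimension two and to Iannella--Weinstein~\cite{IW} in dimensions two and three. Gompf and Panagiotopoulos have announced an approach in all dimensions; see~\cite[Section 1]{IW}. We need only a projective classification. Section~\ref{sec:structures} gives a short proof in all dimensions, and we claim no priority for this step.

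For Theorems~\ref{thm:separate} and~\ref{thm:no-wo}, we attach a Cohen real to each class of an analytic equivalence relation and make this labelling projective, without singling out members of the classes. Projective coding by ccc iteration goes back to Jensen--Solovay and Harrington~\cite{Harrington}. Our coding device uses slaloms at independent scales, in the spirit of~\cite{GS,Kellner}, and adding generic labels in $\omega_1$ layers is reminiscent of Pincus~\cite{Pincus}. The obstruction to type rigidity is Hjorth's turbulence~\cite{Hjorth}, in the form given to it by Larson and Zapletal~\cite{LZ}.

\section{Definability in arithmetic and in homeomorphism groups}

The unqualified word \emph{definable} means definable without parameters in second-order arithmetic. Polish spaces carry their standard recursive presentations, and the classes $\Sigma^1_n$ and $\Pi^1_n$ are lightface.

\subsection{Separated equivalence relations}

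An equivalence relation is \emph{separated} if, for any two inequivalent points, some definable invariant set contains the first and omits the second. If $E$ has a definable reduction to a separated relation, then $E$ is separated.

\begin{lem}\label{lem:shoenfield}
Let $a\in L$ be a definable real and let $\psi$ be a $\Pi^1_2$ formula. If $L\models\exists x\,\psi(x,a)$, then $\psi(x,a)$ holds for some definable real $x\in L$.
\end{lem}

\begin{proof}
By Shoenfield absoluteness, some $x\in L$ satisfies $\psi(x,a)$ in the universe. The $<_L$-least such $x$ is definable.
\end{proof}

Being a code for a Borel reduction between two given $\Sigma^1_1$ equivalence relations is a $\Pi^1_2$ property. Hence, if ZFC proves that such a reduction exists, there is a definable one.

\begin{lem}\label{lem:FH}
If $\FH$ holds, then isomorphism of structures on $\omega$ is separated for every recursive relational language. Conversely, $\FH$ holds if any one of the following is separated: isomorphism of binary relations on $\omega$, isomorphism of linear orders on $\omega$, or homeomorphism of compact subsets of $\mathcal C$.
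\end{lem}

\begin{proof}
For a finite language, the definable isomorphism-invariant sets of structures on $\omega$ are exactly the sets defined by second-order sentences. Indeed, such a sentence can assert that there are operations making the universe a copy of $(\omega,+,\times)$, relative to which a given formula of second-order arithmetic holds. So $\FH$ says that isomorphism is separated for each finite language. Isomorphism in any countable language is Borel reducible to each of the three listed relations, by Friedman--Stanley~\cite{FS} and Camerlo--Gao~\cite{CG}. Both assertions follow by taking the reductions to be definable.
\end{proof}

\subsection{Codes for manifolds and homeomorphisms}\label{ss:codes}

Consider triples $(K,p,\Gamma)$, where $K$ is a compact subset of the Hilbert cube, $p\in K$, and $\Gamma\subseteq K\times K$ is compact. Two triples are \emph{isomorphic} if some homeomorphism $K\to K'$ carries $p$ to $p'$ and $\Gamma$ to $\Gamma'$. This is a $\Sigma^1_1$ equivalence relation.

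Let $M^+=M\cup\{\infty\}$ be the one-point compactification of $M$, with $\infty$ isolated if $M$ is compact. A \emph{code} for a pair $(M,g)$, where $g\in\Homeo(M)$, is a triple isomorphic to the one formed by $M^+$, $\infty$ and the graph of the extension of $g$. A code for $M$ is a code for $(M,\mathrm{id})$. Codes for $(M,g)$ and $(N,h)$ are isomorphic exactly when a homeomorphism $M\to N$ conjugates $g$ to $h$. For each $d$, the set of codes for pairs of dimension $d$ is definable.

We use the following result, which builds on~\cite{KKN,KN}.

\begin{thm}[{\cite[Section 3]{HKNR}}]\label{thm:interp}
Fix $d\geqslant1$. There is a sentence which holds in $\Homeo(M)$ exactly when $\dim M=d$. Moreover, the groups $\Homeo(M)$ with $\dim M=d$ interpret the following, uniformly and without parameters: second-order arithmetic; the points of $M$, with the action of the group; the regular open subsets of $M$, with the membership relation; and the set $M^\omega$, with the evaluation map $M^\omega\times\omega\to M$.
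\end{thm}

The next proposition repackages the coding arguments of~\cite[Section 4]{HKNR}.

\begin{prop}\label{prop:transfer}
Let $A$ be an isomorphism-invariant set of codes for pairs of dimension $d$. Then $A$ is definable if and only if there is a formula $\phi(v)$ of group theory such that, for all pairs $(M,g)$ of dimension $d$, we have $\Homeo(M)\models\phi(g)$ exactly when the codes for $(M,g)$ lie in $A$.
\end{prop}

\begin{proof}
Given a code $(K,p,\Gamma)$, a quantifier over $\Homeo(M)$ is a quantifier over graphs of homeomorphisms of $K$ fixing $p$. So every formula $\phi$ yields a definable set.

For the converse, it suffices to express in $\Homeo(M)$ that a code $(K,p,\Gamma)$ in the interpreted arithmetic is a code for $(M,g)$. This holds if and only if there are dense sequences $(a_n)$ in $M$ and $(b_n)$ in $K\setminus\{p\}$ such that, for all $i\in\omega^\omega$ and $m\in\omega$:
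\begin{enumerate}
\item $(a_{i(n)})$ converges in $M$ if and only if $(b_{i(n)})$ converges in $K\setminus\{p\}$;
\item if $a_{i(n)}\to g(a_m)$, then $(b_m,\lim_n b_{i(n)})\in\Gamma$.
\end{enumerate}
Indeed, assume (1). Interleaving index sequences shows that $\lim a_{i(n)}\mapsto\lim b_{i(n)}$ is a well-defined bijection, and a diagonal argument shows that it is a homeomorphism. By (2), it conjugates $g$ to the map with graph $\Gamma$ on a dense set, hence everywhere. The regular open sets form a basis, so these conditions are first-order by Theorem~\ref{thm:interp}.
\end{proof}

\section{Manifolds as countable structures}\label{sec:structures}

\begin{thm}\label{thm:classify}
Fix $d\geqslant1$. One can assign to each $d$-manifold $M$ a countably infinite structure $\mathcal S(M)$, in a fixed recursive relational language, so that $M\cong N$ if and only if $\mathcal S(M)\cong\mathcal S(N)$. The relation ``$a$ is a code for a $d$-manifold $M$, and $A$ is a copy of $\mathcal S(M)$ on $\omega$'' is definable.
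\end{thm}

In this section, auxiliary manifolds need not be connected. We use three classical facts.
\begin{enumerate}
\item[(T1)] There are only countably many compact manifolds with boundary, up to homeomorphism (Cheeger--Kister~\cite{CK}).
\item[(T2)] Every compact subset of a $d$-manifold lies in the interior of a compact $d$-dimensional submanifold with boundary. This follows from topological transversality applied to a proper function; see~\cite[Essay III]{KS} and~\cite[Chapter 9]{FQ}.
\item[(T3)] Let $O$ be an open subset of a manifold $P$ and let $C\subseteq O$ be compact. Every embedding $O\to P$ which is sufficiently close to the inclusion in the compact-open topology agrees on $C$ with a compactly supported homeomorphism of $P$ (Edwards--Kirby~\cite[Theorem 5.1]{EK}).
\end{enumerate}

\subsection{The structure}

By (T1), there is a sequence of pairs $(K_n,C_n)$ with the following properties. Each $K_n$ is a compact $d$-manifold with possibly empty boundary, embedded in the Hilbert cube, and $C_n\subseteq\inte K_n$ is compact. For every pair $(K,C)$ of this kind, there are infinitely many $n$ for which some homeomorphism $K_n\to K$ carries $C_n$ onto a set containing $C$.

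Write $\Emb(K,P)$ for the separable metrizable space of embeddings $K\to P$. Choose a sequence $f_j\in\Emb(K_{m_j},\inte K_{n_j})$ which includes a dense subset of every space $\Emb(K_m,\inte K_n)$.

Being a compact manifold with boundary, being contained in its interior, and the existence of the required homeomorphisms are $\Sigma^1_1$ conditions. So the requirements on $(K_n,C_n)_n$ and $(m_j,n_j,f_j)_j$ are $\Pi^1_2$. By Lemma~\ref{lem:shoenfield}, we may take both sequences to be definable and in $L$.

Let $P$ be a $d$-manifold. For $e,e'\in\Emb(K_n,P)$, write $e\sim e'$ if $ue=e'$ on $C_n$ for some compactly supported $u\in\Homeo(P)$. By invariance of domain and (T3), the classes of $\sim$ are open. Hence there are countably many of them.

The universe of $\mathcal S(M)$ is the disjoint union of the sets $\Emb(K_n,M)/{\sim}$, each named by a unary predicate. For each $j$ there is a binary relation $R_j$. It holds of classes $s$ and $t$, of sorts $m_j$ and $n_j$ respectively, if $ef_j\in s$ for some $e\in t$.

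\subsection{Reconstruction}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
Homeomorphic manifolds clearly have isomorphic structures. A structure $A$ is a copy of $\mathcal S(M)$ when it is induced on the indices of a sequence of embeddings which meets each class exactly once. This is a definable condition.

Let $\Phi\colon\mathcal S(M)\to\mathcal S(N)$ be an isomorphism. A \emph{match} is a pair $e\in\Emb(K_n,M)$, $e'\in\Emb(K_n,N)$ with $\Phi[e]=[e']$. It determines the homeomorphism $e'e^{-1}\colon e(C_n)\to e'(C_n)$. We claim that, for each compact $Z\subseteq M$, this homeomorphism extends to one which is determined by a match and has $Z$ in its domain.

By (T2), there are $k$ and $\bar e\in\Emb(K_k,M)$ with $Z\cup e(K_n)\subseteq\bar e(C_k)$. Put $f=\bar e^{-1}e\in\Emb(K_n,\inte K_k)$. Since classes are open, $f\sim f_j$ for some $j$ with $(m_j,n_j)=(n,k)$. Any embedding $e''$ of $K_k$ in a $d$-manifold transports compactly supported homeomorphisms of $\inte K_k$ to that manifold. So $e''f\sim e''f_j$ for all such $e''$.

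In particular, $\bar ef_j\sim e$, and $R_j([e],[\bar e])$ holds. Applying $\Phi$, we find $\bar e'\in\Phi[\bar e]$ with $\bar e'f\sim\bar e'f_j\sim e'$. After composing $\bar e'$ with a compactly supported homeomorphism of $N$, which does not change its class, we have $\bar e'f=e'$ on $C_n$. Then $(\bar e,\bar e')$ is a match and $\bar e'\bar e^{-1}$ extends $e'e^{-1}$ on $e(C_n)$. This proves the claim.

The symmetric claim for compact subsets of $N$ holds as well. Starting with any match, apply the two claims alternately along compact exhaustions of $M$ and $N$. The union of the resulting maps is a bijection $M\to N$. It and its inverse are continuous on every compact set, so it is a homeomorphism.
\end{proof}

\section{Rigidity and the Fra\"iss\'e hypothesis}

\subsection{First-order rigidity}

\begin{proof}[Proof of (1)$\Leftrightarrow$(2)$\Leftrightarrow$(3) in Theorem~\ref{thm:exact}]
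Assume $\FH$, and let $M\not\cong N$. By Theorem~\ref{thm:interp}, we may suppose that the dimensions agree. By Theorem~\ref{thm:classify} and Lemma~\ref{lem:FH}, some definable invariant set $B$ contains the copies of $\mathcal S(M)$ but not those of $\mathcal S(N)$. The codes for manifolds whose structures lie in $B$ form a definable invariant set. If $\phi$ is the formula given by Proposition~\ref{prop:transfer}, then the sentence $\phi(1)$ distinguishes $\Homeo(M)$ from $\Homeo(N)$. So (1) implies (2), which trivially implies (3).

For compact $K\subseteq\mathcal C$, the space of ends of $S^d\setminus K$ is $K$. Conversely, a homeomorphism between compact subsets of $\mathcal C$ extends to $S^2$~\cite[Chapter 13]{Moise}, and then to $S^d$ by suspension. Thus $S^d\setminus K\cong S^d\setminus K'$ if and only if $K\cong K'$. For each sentence $\sigma$, the set
\[
\{K\mid\Homeo(S^d\setminus K)\models\sigma\}
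\]
is therefore homeomorphism-invariant, and it is definable by Proposition~\ref{prop:transfer}. So (3) implies that homeomorphism of compact subsets of $\mathcal C$ is separated, and Lemma~\ref{lem:FH} gives (1).
\end{proof}

\subsection{Type rigidity in dimension one}

We adapt Hjorth's classification of homeomorphisms of the interval~\cite[Section 4.2]{Hjorth}.

\begin{proof}[Proof of (1)$\Rightarrow$(4) in Theorem~\ref{thm:exact}]
Let $M$ be $\R$ or $S^1$. By Proposition~\ref{prop:transfer}, we must show that conjugacy in $\Homeo(M)$ is separated. It is enough to do so for \emph{positive} conjugacy, that is, conjugacy by orientation-preserving maps. Indeed, let $\rho$ be a standard reflection and let $g,h$ be nonconjugate. If a definable set $B$, invariant under positive conjugacy, contains $g$ and omits both $h$ and $\rho h\rho$, then $B\cup\rho B\rho$ is conjugacy-invariant, contains $g$ and omits $h$.

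For $g\in\Homeo(S^1)$, let $\Lambda(g)$ be the set of periodic points if there are any, and the unique minimal set otherwise. This is a nonempty closed invariant set. If $\Lambda(g)=S^1$, then $g$ is positively conjugate to a rotation or a reflection. Its class is then determined by its action on orientation and its rotation number, which are definable invariants.

Otherwise, $S^1\setminus\partial\Lambda(g)$ is a dense union of disjoint open arcs, which are permuted by $g$. If an arc has a finite orbit, then its return map is either periodic or without fixed points. Up to positive conjugacy, it is thus the identity, a reflection, a positive translation or a negative translation. Form the countable structure consisting of the arcs, their cyclic order, the permutation induced by $g$, the kind of each return map, and a predicate recording whether $g$ preserves orientation. Pad it with infinitely many marked dummy points.

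Suppose that $\pi$ is an isomorphism between the structures of $g$ and $h$. For one arc $I$ in each orbit, choose an orientation-preserving homeomorphism $I\to\pi(I)$, conjugating the return maps if the orbit is finite. Extend these maps equivariantly. The result is a bijection between dense subsets of $S^1$ which preserves the cyclic order, so it extends to a positive conjugacy. The structure is therefore a complete invariant. It depends definably on $g$, so Lemma~\ref{lem:FH} applies.

For $M=\R$, use the same construction on $\R\cup\{\infty\}$, with $\infty$ added to $\partial\Lambda(g)$ and the arcs ordered linearly.
\end{proof}

\subsection{From type rigidity to the Fra\"iss\'e hypothesis}

The \emph{moved set} of a homeomorphism is the complement of its fixed set. For $d\geqslant2$ and $n\geqslant0$, let $O_n$ be the open unit ball of $\R^d$ with $n$ specified rational points removed. It is connected and has $n+1$ ends. Let $u_n$ be the time-one map of the Lipschitz vector field $\operatorname{dist}(\,\cdot\,,\R^d\setminus O_n)\,\partial/\partial x_1$. The moved set of $u_n$ is $O_n$.

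The following also proves (4)$\Rightarrow$(1), and so completes the proof of Theorem~\ref{thm:exact}.

\begin{proof}[Proof of Theorem~\ref{thm:type-implies}]
Let $d=\dim M$. There is a definable copy of $M$ with a definable chart $\R^d\subseteq M$. For closed $M$, use one of the manifolds $K_n$ of Section~\ref{sec:structures} and Lemma~\ref{lem:shoenfield}.

Given a linear order $\prec$ on $\omega$, let $I_n\subseteq[0,1]$ be the open interval of length $2^{-n-1}$ with left endpoint $\sum_{m\prec n}2^{-m-1}$. These intervals are disjoint, are ordered by $\prec$, and have dense union. Let $f_\prec$ act on each $I_n$ by an affine copy of $t\mapsto\sqrt t$, and by the identity elsewhere. An isomorphism of orders induces an increasing bijection between the dense unions, affine on each interval. Its extension to $[0,1]$ conjugates the corresponding maps.

If $d\geqslant2$, let $g_\prec$ be $u_2$ on the unit ball, the map
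\[
v\mapsto\big(1+f_\prec(|v|-1)\big)\,v/|v|
\]
on $1\leqslant|v|\leqslant2$, and the identity elsewhere. Isomorphic orders give radially conjugate maps. The components of the moved set are $O_2$, which has three ends, and shells $A_n$, which have two. Moreover, for $m\neq n$ we have $m\prec n$ if and only if $A_m$ separates $O_2$ from $A_n$ in $M$. So the conjugacy class of $g_\prec$ determines the order type.

If $d=1$, let $g_\prec$ be $f_\prec$ on $[0,1]$, a fixed map moving every point to the left on $(-2,-1)$, and the identity elsewhere. Exactly one component of the moved set is moved to the left, and infinitely many are moved to the right. So a conjugacy between two such maps preserves the orientation and the exceptional component, and induces an isomorphism of orders.

In both cases, $\prec\,\mapsto g_\prec$ is a definable reduction of isomorphism to conjugacy. If $\Homeo(M)$ is type rigid, the definable sets $\{\prec\,\mid\Homeo(M)\models\phi(g_\prec)\}$ separate nonisomorphic orders. Now apply Lemma~\ref{lem:FH}.
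\end{proof}

\subsection{A turbulent family of homeomorphisms}

Let $\T=\R/\mathbb Z$, and let $\cz\leqslant\T^\omega$ be the group of sequences tending to $0$. It is a Polish group in the supremum metric. The following is a variant of Hjorth's construction for the square~\cite[Section 4.3]{Hjorth}.

\begin{lem}\label{lem:family}
Let $M$ have dimension $d\geqslant2$. There is a map $x\mapsto g_x$ from $\T^\omega$ to $\Homeo(M)$, definable from a real coding $M$ and a chart, such that $g_x$ and $g_y$ are conjugate if and only if $x-y\in\cz$.
\end{lem}

\begin{proof}
Work in a chart $\mathbb C\times\R^{d-2}$, and let $\rho_\theta$ rotate the first factor by the angle $2\pi\theta$. Let $B_n$ be the ball of radius $2^{-n-3}$ centered at $(1+2^{-n},0)$, and let $v_n$ be a copy of $u_n$ rescaled to $B_n$. Fix a recursive dense sequence $(a_n)$ in $\T$. Given $x$, put $\theta_{2n}=a_n$ and $\theta_{2n+1}=x_n$. Let $g_x$ equal $\rho_{\theta_n}v_n\rho_{\theta_n}^{-1}$ on $\rho_{\theta_n}B_n$ for each $n$, and the identity elsewhere. The balls are disjoint, lie in a compact set and have diameters tending to zero, so $g_x$ is a homeomorphism.

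Suppose that $x-y\in\cz$, and choose real lifts $t_n\to0$ of $y_n-x_n$. The intervals of radius $2^{-n-2}$ about the numbers $1+2^{-n}$ are disjoint. So there is a continuous, compactly supported $\delta\colon[0,\infty)\to\R$ such that $\delta(|v|)=0$ on $B_{2n}$ and $\delta(|v|)=t_n$ on $B_{2n+1}$, for all $n$. The homeomorphism $v\mapsto\rho_{\delta(|v|)}v$ conjugates $g_x$ to $g_y$.

Conversely, suppose that $hg_xh^{-1}=g_y$. Counting ends, we see that $h$ carries the $n$th component of the moved set of $g_x$ to the $n$th component for $g_y$. The even components are the same for $x$ and $y$, and they accumulate at every point of the unit circle in $\mathbb C\times\{0\}$. Hence $h$ fixes this circle pointwise. If $x_n\to s$ and $y_n\to s'$ along a subsequence, the odd components show that $h(e^{2\pi is},0)=(e^{2\pi is'},0)$, so $s=s'$. By compactness, $x_n-y_n\to0$.
\end{proof}

\section{Coding a set of reals by forcing}

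We now describe ccc posets $\QQ_r$, for $r\in2^\omega$, such that the set of $r$ for which we have forced with $\QQ_r$ is $\Sigma^1_3$. It is important that $\QQ_r$ depends on nothing except $r$. For background on forcing, see~\cite{Jech}.

Identify $2^{<\omega}$ with $\omega$ by listing strings in order of length, and write $|n|$ for the length of the string $n$. For $r\in2^\omega$, let $I_r\subseteq\omega$ be the set of initial segments of $r$. Define recursively
\[
w(n)=(n+1)\Big(1+\sum_{m<n}(w(m)+1)\Big),\qquad
b(n)=2^n\,w(n)\prod_{m<n}b(m)^n,
\]
and let $X=L\cap\prod_nb(n)$.

A real $r$ is \emph{marked} if there are sets $\varphi(n)\subseteq b(n)$ of size at most $w(n)$, for $n\in I_r$, such that each $x\in X$ satisfies $x(n)\in\varphi(n)$ for all but finitely many $n\in I_r$. This is a $\Sigma^1_3$ property, and it persists to outer models.

For a finite set $p\subseteq X\times\omega$, put
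\[
p[n]=\{x(n)\mid (x,k)\in p\text{ for some }k\leqslant n\}.
\]
Let $\QQ_r$ consist of those $p$ for which $|p[n]|\leqslant w(n)$ for all $n\in I_r$, ordered by reverse inclusion. Two conditions of size $s$ with the same sets $p[n]$ for $n<2s$ are compatible, so $\QQ_r$ is $\sigma$-linked. Any condition $p$ can be extended by $(x,|p|)$, for any $x\in X$. Hence the unions of the sets $p[n]$ along a generic filter witness that $r$ is marked.

\begin{prop}\label{prop:coding}
Let $\PP\in L$ be a finite support iteration in which the $\alpha$th iterand is forced to be trivial, Cohen forcing, or $\QQ_{\dot s_\alpha}$ for a real $\dot s_\alpha$. In the extension of $L$ by $\PP$, the marked reals are exactly the reals $s_\alpha$.
\end{prop}

\begin{proof}
Each $s_\alpha$ is marked. Suppose that $q_*$ forces that $\dot r$ is marked, with witness $\dot\varphi$, and differs from every $\dot s_\alpha$. We work in $L$.

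Call a condition \emph{determined} if its entries are check names for nonempty finite sets, each of which is either a Cohen condition or a subset of $X\times\omega$. Determined conditions are dense, by induction on the largest element of the support.

\emph{Step 1: a uniform family of conditions.} By CH there are distinct $x_\xi\in X$, for $\xi<\omega_1$, such that each null set for the uniform product measure contains only countably many of them. Choose determined $q_\xi\leqslant q_*$ and $m_\xi\in\omega$ with
\[
q_\xi\Vdash x_\xi(n)\in\dot\varphi(n)\text{ for all }n\in I_{\dot r}\text{ with }n\geqslant m_\xi .
\]
Pass to an uncountable $Z\subseteq\omega_1$ on which $m_\xi=m$ is constant and the supports form a $\Delta$-system with root $R$. We may assume that $R$ splits into coordinates where $q_\xi$ is a constant Cohen condition, and a set $R'$ of coordinates $\alpha$ where
\[
q_\xi(\alpha)=\{(y^\xi_{\alpha,i},k_{\alpha,i})\mid i<l_\alpha\},
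\]
with $l_\alpha$ and $k_{\alpha,i}$ independent of $\xi$. Let $z_\xi\in X^k$ be the tuple listing $x_\xi$ and all the $y^\xi_{\alpha,i}$, and put
\[
Z(\xi,n)=\{\eta\in Z\mid z_\eta\rest n=z_\xi\rest n\},
\]
where restriction is taken in each entry. After discarding countably many indices, all these sets are uncountable.

\emph{Step 2: a condition with many neighbors.} Call $n$ \emph{thin} for $\xi$ if $x_\eta(n)$ takes at most $w(n)$ values as $\eta$ ranges over $Z(\xi,n)$. For given $n$, there are at most $\prod_{j<n}b(j)^k$ different sets $Z(\xi,n)$. So for $n\geqslant k$, the set
\[
\{x_\xi(n)\mid \xi\in Z\text{ and $n$ is thin for }\xi\}
\]
has size at most $2^{-n}b(n)$. By the Borel--Cantelli lemma and the choice of the $x_\xi$, some $\xi\in Z$ has only finitely many thin $n$. Fix this $\xi$.

Choose a determined $q\leqslant q_\xi$ and $\ell$ such that $q$ forces $\dot r\rest\ell\neq\dot s_\alpha\rest\ell$ for all $\alpha\in R'$. Increase $\ell$ so that each $n$ of length $\ell$ is not thin for $\xi$, is at least $m$, and is at least $k+|q(\alpha)|$ for all $\alpha\in R'$. For each such $n$, choose $Y_n\subseteq Z(\xi,n)$ of size $w(n)+1$ on which the values $x_\eta(n)$ are distinct. Each $\eta$ may be replaced by any member of the uncountable set $Z(\eta,n+1)$. We may therefore arrange that the sets $Y_n$ are disjoint, and that $\supp(q_\eta)\cap\supp(q)=R$ for every chosen $\eta$.

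\emph{Step 3: amalgamation.} Define $q^+$ as follows. For $\alpha\in R'$, let $q^+(\alpha)$ be a name for
\[
q(\alpha)\cup\bigcup\{q_\eta(\alpha)\mid \eta\in Y_n,\ |n|=\ell,\ n\notin I_{\dot s_\alpha}\}.
\]
If $\alpha\in\supp(q_\eta)\setminus R$ for a chosen $\eta$, let $q^+(\alpha)$ name $q_\eta(\alpha)$ if this belongs to the $\alpha$th iterand, and the trivial condition otherwise. Elsewhere, let $q^+(\alpha)=q(\alpha)$.

We check by induction on $\alpha$ that $q^+$ is a condition below $q$. Only the coordinates $\alpha\in R'$ need attention. Let $u\in I_{s_\alpha}$. No term with $n=u$ occurs in the union. A term with $\eta\in Y_n$ and $n>u$ satisfies
\[
q_\eta(\alpha)[u]=q_\xi(\alpha)[u]\subseteq q(\alpha)[u].
\]
So if $|u|<\ell$, then $q^+(\alpha)[u]=q(\alpha)[u]$. If $|u|\geqslant\ell$, then $u\geqslant k+|q(\alpha)|$, and
\[
|q^+(\alpha)[u]|\leqslant|q(\alpha)|+k\sum_{n<u}(w(n)+1)\leqslant w(u).
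\]

Let $G$ be generic with $q^+\in G$, and put $n=r\rest\ell$. Then $n\notin I_{s_\alpha}$ for all $\alpha\in R'$. For $\eta\in Y_n$, induction on $\alpha$ shows that $q_\eta\rest\alpha\in G$: once this holds, $q_\eta(\alpha)$ lies in the $\alpha$th iterand and is contained in the value of $q^+(\alpha)$. Thus $q_\eta\in G$ for all $\eta\in Y_n$. It follows that $\varphi(n)$ has at least $w(n)+1$ elements, a contradiction.
\end{proof}

\section{Generic invariants for an equivalence relation}\label{sec:iteration}

Fix a $\Sigma^1_1$ formula which, provably in ZFC, defines an equivalence relation $E$ on $2^\omega$. By absoluteness, we may identify an $E$-class of a smaller model with the class containing it in a larger one.

From now on, a \emph{model} is a ccc generic extension of $L$. All models have the same $\omega_1$. By the intermediate model theorem~\cite[Lemma 15.43]{Jech}, an inner model $W$ of ZFC of a model $U$ is itself a model, and $U$ is a generic extension of $W$.

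\subsection{Preliminaries on generic extensions}

To show that the intersection of two models equals a common submodel $W$, it suffices to consider sets of ordinals. Indeed, a counterexample of least rank is a subset of $W$, and is coded by a set of ordinals through a well-ordering in $W$.

\begin{lem}\label{lem:meet}
Let $W^0,W^1,W^2\subseteq U$ be models with $W^1\cap W^2=W^0$.
\begin{enumerate}
\item If $H$ is generic over $U$ for a poset in $W^0$, then $W^1[H]\cap W^2[H]=W^0[H]$.
\item If $H^1\times H^2$ is generic over $U$ for $\PP^1\times\PP^2$, where $\PP^j\in W^j$, then $W^1[H^1]\cap W^2[H^2]=W^0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t$ be a set of ordinals in the intersection, with names $\tau_j\in W^j$. In (1), let $p\in H$ force $\tau_1=\tau_2$. The set $\{(q,\xi)\mid q\leqslant p,\ q\Vdash\xi\in\tau_j\}$ does not depend on $j$. So it lies in $W^0$, and $t\in W^0[H]$. In (2), we have $t\in U[H^1]\cap U[H^2]=U$. So some $p_j\in H^j$ forces $\tau_j=\check t$, and $t=\{\xi\mid p_j\Vdash\xi\in\tau_j\}\in W^j$.
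\end{proof}

The next lemma is from the theory of pinned names~\cite[Chapter 2]{LZ}. We include the proof.

\begin{lem}\label{lem:pin}
Let $H^1\times H^2$ be generic over $W$ for $\PP^1\times\PP^2$, where $\PP^1$ is ccc in $W$. Every $E$-class which meets both $W[H^1]$ and $W[H^2]$ meets $W$.
\end{lem}

\begin{proof}
Let $(p_1,p_2)\in H^1\times H^2$ force $\sigma\mathrel E\tau$, where $\sigma$ is a $\PP^1$-name and $\tau$ is a $\PP^2$-name. Forcing with $\PP^1\times\PP^1\times\PP^2$ and using transitivity and absoluteness, we see that $(p_1,p_1)$ forces the two copies of $\sigma$ to be equivalent.

In $W$, take a countable elementary submodel $\mathcal M$ of a large $H(\theta)$ containing these objects, and an $\mathcal M$-generic filter $H\ni p_1$ on $\PP^1\cap\mathcal M$. By the chain condition, $H^1\cap\mathcal M$ is also $\mathcal M$-generic. Take a third filter $H'\ni p_1$ which is generic over both resulting countable extensions of $\mathcal M$. Since $E$ is upward absolute, $\sigma^H\mathrel E\sigma^{H'}\mathrel E\sigma^{H^1}$, and $\sigma^H\in W$.
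\end{proof}

We will also rearrange iterations. Note that a finite support iteration computed in a smaller model is dense in the iteration of the same names computed in a larger one.

\begin{lem}\label{lem:factor}
Let $\PP$ be a finite support iteration with iterands $\dot\QQ'_\alpha\times\dot\QQ''_\alpha$. Suppose that each $\dot\QQ'_\alpha$ is a name for the finite support iteration $\PP'_\alpha$ of the earlier $\dot\QQ'_\beta$. Then $\PP$ is equivalent to $\PP'*\dot\PP''$, where $\PP''$ is the finite support iteration of the $\dot\QQ''_\alpha$ in the extension by $\PP'$. The equivalence preserves the generic filters on the factors.
\end{lem}

\begin{proof}
We use induction on the length. The inductive hypothesis allows us to read $\dot\QQ''_\alpha$ as a $\PP''_\alpha$-name in the extension by $\PP'_\alpha$. Call $p=(p',p'')$ \emph{split} if each $p'(\alpha)$ is a $\PP'_\alpha$-name. Split conditions are dense: if $\alpha$ is largest in $\supp(p)$, extend $p\rest\alpha$ to decide such a name for $p'(\alpha)$, and then extend it to a split condition.

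For split $p$ and $q$, the statement $p'(\alpha)\leqslant q'(\alpha)$ concerns only the extension by $\PP'_\alpha$. It follows by induction on $\alpha$ that $p\leqslant q$ if and only if $p'\leqslant q'$ and $p'\Vdash p''\leqslant q''$. Finally, any condition in $\PP'*\dot\PP''$ extends to one coming from a split condition, by deciding the support of its second coordinate and a name for each entry.
\end{proof}

\subsection{The iteration}

For a model $W$, we define in $W$ a finite support iteration $\PP^W$ of length $\omega_1$. Write $W_\alpha$ for the extension by its first $\alpha$ steps, and $W_\infty$ for the full extension. An $E$-class is \emph{born at $\alpha$} if it meets $W_\alpha$ but no $W_\beta$ with $\beta<\alpha$.

Let $D^W_\alpha$ consist of the classes born at $\alpha$, together with the reals $x\in W_\alpha$ whose class $[x]$ was born before $\alpha$. The $\alpha$th iterand is the finite support product, over $D^W_\alpha$, of the following posets:
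\begin{itemize}
\item for a class $C$, Cohen forcing, which adds a \emph{label} $\lambda(C)\in2^\omega$;
\item for a real $x$, the poset $\QQ_{x\oplus\lambda([x])}$, where $\oplus$ denotes interleaving.
\end{itemize}
The factors are $\sigma$-linked, so $\PP^W$ is ccc. No arbitrary choices enter its definition.

\begin{prop}\label{prop:invariant}
In $W_\infty$, there is a function $F\colon2^\omega\to2^\omega$ with $\Sigma^1_3$ graph such that $x\mathrel Ey$ if and only if $F(x)=F(y)$, provided that $W$ is an extension of $L$ by a finite support product of Cohen forcings.
\end{prop}

\begin{proof}
Put $F(x)=\lambda([x])$. Every real of $W_\infty$ lies in some $W_\alpha$ with $\alpha<\omega_1$, and so belongs to $D^W_{\alpha+1}$. Distinct classes have distinct labels, by genericity. After well-ordering the factors at each stage, we may view $W_\infty$ as an extension of $L$ of the kind in Proposition~\ref{prop:coding}. Hence $F(x)=y$ if and only if $x\oplus y$ is marked.
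\end{proof}

\subsection{Submodels}

Fix a model $U$ and a filter $G$ which is $\PP^U$-generic over $U$. The next lemma shows that $G$ determines a model $W_\infty\subseteq U_\infty$ for each submodel $W$ of $U$.

\begin{lem}\label{lem:restrict}
Let $W\subseteq U$ be a model, and let $\alpha\leqslant\omega_1$. The restrictions of $G$ to the sets $D^W_\beta$, for $\beta<\alpha$, form a filter $G^W_\alpha$ which is $\PP^W_\alpha$-generic over $U$. If $\alpha<\omega_1$, then $D^W_\alpha$ consists of the reals in $D^U_\alpha$ which belong to $W_\alpha=W[G^W_\alpha]$ and the classes in $D^U_\alpha$ which meet $W_\alpha$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, for all $G$ at once. Below $\alpha$, the iterands of $\PP^W$ are factors of those of $\PP^U$, so Lemma~\ref{lem:factor} gives the first assertion.

Let $\beta<\alpha$. Applying Lemma~\ref{lem:factor} in $U_\beta$, we see that the part of $G^W_\alpha$ on $[\beta,\alpha)$ is generic over $U_\beta$ for a ccc poset of $W_\beta$. As $U_\beta$ is a generic extension of $W_\beta$, the models $W_\alpha$ and $U_\beta$ are mutually generic over $W_\beta$. By Lemma~\ref{lem:pin}, a class which meets $W_\alpha$ and $U_\beta$ meets $W_\beta$. So a class meeting $W_\alpha$ is born at the same stage in both iterations. This gives the second assertion.
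\end{proof}

The following lemma is where isomorphism of countable structures differs from conjugacy of homeomorphisms.

\begin{lem}\label{lem:intersection}
Let $W^0,W^1,W^2\subseteq U$ be models with $W^1\cap W^2=W^0$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $W^1$ and $W^2$ are mutually generic Cohen extensions of $W^0$.
\item[(b)] $E$ is isomorphism of binary relations on $\omega$.
\end{enumerate}
Then $W^1_\infty\cap W^2_\infty=W^0_\infty$.
\end{lem}

\begin{proof}
We show by induction on $\alpha\leqslant\omega_1$ that $W^1_\alpha\cap W^2_\alpha=W^0_\alpha$, and that every class meeting both $W^1_\alpha$ and $W^2_\alpha$ meets $W^0_\alpha$. Write $D^j_\beta$ for $D^{W^j}_\beta$, and $G^0$ for $G^{W^0}_\alpha$. By the inductive hypothesis and Lemma~\ref{lem:restrict}, we have $D^1_\beta\cap D^2_\beta=D^0_\beta$ for all $\beta<\alpha$.

Lemma~\ref{lem:factor}, applied in $W^j$, gives $W^j_\alpha=W^j[G^0][H^j]$ for $j=1,2$. Here $H^j$ is generic for the iteration $\PP^j\in W^j[G^0]$ of the products over the sets $D^j_\beta\setminus D^0_\beta$. These index sets are disjoint for $j=1$ and $j=2$. Applying Lemma~\ref{lem:factor} in $U$ and then in $U[G^0]$, we find that $(H^1,H^2)$ is generic over $U[G^0]$ for the iteration whose iterands are the products of those of $\PP^1$ and $\PP^2$. The iterands of $\PP^j$ depend only on earlier coordinates of $\PP^j$, so this iteration is $\PP^1\times\PP^2$. The two parts of Lemma~\ref{lem:meet} now give
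\[
W^1_\alpha\cap W^2_\alpha=W^1[G^0]\cap W^2[G^0]=W^0_\alpha .
\]

It remains to treat classes. In case (a), write $W^j=W^0[d^j]$ with $d^1\times d^2$ Cohen generic. Since $G^0$ is generic over $U$ for a poset in $W^0$, the pair $d^1\times d^2$ is generic over $W^0_\alpha$. Hence $(d^1*H^1)\times(d^2*H^2)$ is generic over $W^0_\alpha$ for a product of two ccc posets, and Lemma~\ref{lem:pin} applies.

In case (b), use the canonical Scott sentence. It is a hereditarily countable set which is computed absolutely from any member of an isomorphism class, and it characterizes that class among countable structures~\cite[Chapter VII]{Barwise}. If a class meets $W^1_\alpha$ and $W^2_\alpha$, its Scott sentence lies in both, and so in $W^0_\alpha$. The sentence is countable there, because $\omega_1$ is the same in all models. By $\Sigma^1_1$ absoluteness it has a model on $\omega$ in $W^0_\alpha$.
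\end{proof}

\subsection{Homogeneity}

In this subsection, suppose that $U=W[d]$, where $d=(d_i)_{i<\omega_2}$ is generic over $W$ for a finite support product of Cohen forcings. For $J\subseteq\omega_2$ in $W$, put $W^J=W[d\rest J]$.

\begin{lem}\label{lem:support}
For each $\PP^U$-name $\dot t\in U$ for a real, there is a countable $J\in W$ such that $\PP^U$ forces $\dot t\in W^J_\infty$.
\end{lem}

\begin{proof}
We prove the corresponding statement for $\PP^U_\alpha$ by induction on $\alpha\leqslant\omega_1$. Simultaneously, we show that the union of the posets $\PP^{W^J}_\alpha$, over countable $J\in W$, is dense in $\PP^U_\alpha$. By Lemma~\ref{lem:restrict}, these posets increase with $J$.

Density is clear when $\alpha$ is zero or a limit. Let $p\in\PP^U_{\beta+1}$. The entry $p(\beta)$ involves finitely many reals and classes of $U_\beta$, together with finite sets in $L$. By induction, there is a countable $J$ for which these reals and classes are forced to be represented in $W^J_\beta$. Then $p(\beta)$ is forced to lie in the $\beta$th iterand for $W^J$. Extend $p\rest\beta$ to decide a name in $W^J$ for it, extend further into the dense set at $\beta$, and enlarge $J$.

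By density and the chain condition, a $\PP^U_\alpha$-name for a real is equivalent to a countable subset of $\omega\times\PP^{W^J}_\alpha$, for some countable $J\in W$. A countable subset of $W^J$ which lies in $U$ belongs to $W^{J'}$ for some larger countable $J'\in W$. The real is therefore forced to lie in $W^{J'}_\alpha$.
\end{proof}

\begin{lem}\label{lem:homogeneous}
If a real $t$ is definable in $U_\infty$, in the language of set theory, from ordinals and finitely many reals of $W_\infty$, then $t\in W_\infty$.
\end{lem}

\begin{proof}
Fix $\PP^W$-names in $W$ for the real parameters. The definition of $t$ yields a $\PP^U$-name $\dot t$, which is defined in $U$ from parameters in $W$ and without reference to $d$. By Lemma~\ref{lem:support} and the chain condition, there is a countable $J\in W$ such that the trivial Cohen condition forces, over $W$, the statement
\[
\Vdash_{\PP^U}\ \dot t\in W[d\rest J]_\infty .
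\]
Let $\pi\in W$ be a permutation of $\omega_2$ with $\pi J\cap J=\varnothing$. The sequence $d\circ\pi$ is generic over $W$ and gives the same $U$, $\PP^U$ and $\dot t$. Hence $t$ lies in both $W^J_\infty$ and $W^{\pi J}_\infty$. By Lemma~\ref{lem:intersection}(a), it lies in $W_\infty$.
\end{proof}

\section{The two models}

Let $U=L[c]$, where $c=((x_i,\gamma_i))_{i<\omega_2}$ is generic for the finite support product of copies of Cohen forcing on the Polish space $\T^\omega\times\cz$. Both of our models are of the form $U_\infty$, for different choices of $E$.

By counting names, $U_\infty$ satisfies $2^{\aleph_0}=\aleph_2$. If $J\in L$ is countable, then $L[c\rest J]$ satisfies CH, and by induction all iterands of its iteration have size at most $\aleph_1$. So $L[c\rest J]_\infty$ has only $\aleph_1$ reals. By Lemma~\ref{lem:support}, each real of $U_\infty$ belongs to such a submodel.

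\subsection{Rigidity without a well-ordering}

\begin{proof}[Proof of Theorem~\ref{thm:no-wo}]
Let $E$ be isomorphism of the triples from Subsection~\ref{ss:codes}, transferred to $2^\omega$ by an effective Borel coding. Reals which code no triple are equivalent only to themselves. Let $F$ be as in Proposition~\ref{prop:invariant}. The sets $\{x\mid F(x)(n)=i\}$ are definable and invariant, so $E$ is separated in $U_\infty$. By Proposition~\ref{prop:transfer} and Theorem~\ref{thm:interp}, both forms of rigidity hold for all manifolds.

Suppose that a well-ordering of the reals is definable from ordinals and a real $z$. Choose a countable $J$ with $z\in W_\infty$, where $W=L[c\rest J]$. Every real is definable from $z$ and ordinals, so it lies in $W_\infty$ by Lemma~\ref{lem:homogeneous}. But $W_\infty$ has only $\aleph_1$ reals, a contradiction.
\end{proof}

\subsection{First-order rigidity without type rigidity}

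Let $(x,\gamma)\in\T^\omega\times\cz$ be Cohen generic over a model $W$. The map $(x,\gamma)\mapsto(x+\gamma,\gamma)$ is a homeomorphism, so $(x+\gamma,\gamma)$ is also Cohen generic over $W$. The following is an instance of the characterization of turbulence in~\cite[Chapter 3]{LZ}.

\begin{lem}\label{lem:turbulence}
We have $W[x]\cap W[x+\gamma]=W$.
\end{lem}

\begin{proof}
Let $\sigma$ and $\tau$ be names for sets of ordinals in Cohen forcing on $\T^\omega$, and let $\Omega\times O$ force $\sigma(x)=\tau(x+\gamma)$. We may assume that $\Omega$ is a basic open set with connected factors, and that $O$ is the ball of radius $\epsilon$ about some $\gamma_0$. It suffices to show that $\Omega$ decides each statement $\xi\in\sigma$.

Suppose not. Let $\Omega_0$ and $\Omega_1$ be the largest open subsets of $\Omega$ forcing $\xi\notin\sigma$ and $\xi\in\sigma$, respectively. They are nonempty, and their union is dense in $\Omega$. Choose a point in each, differing in only finitely many coordinates. Join the two points by a finite chain in $\Omega$ whose successive differences lie in $\cz$ and have norm less than $\epsilon$. After a small translation, the entire chain lies in $\Omega_0\cup\Omega_1$ and its endpoints remain in their respective sets.

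We obtain $u_0\in\Omega_0$ and $u_1\in\Omega_1$ such that $\gamma_0+u_0-u_1\in O$. So the open set $(\Omega_0+O)\cap(\Omega_1+O)$ contains $u_0+\gamma_0$. Let $Y$ be a nonempty open subset of it which decides $\xi\in\tau$. For $i=0,1$, the set $\{(x,\gamma)\in\Omega_i\times O\mid x+\gamma\in Y\}$ is nonempty and open. One of these two sets forces $\sigma(x)\neq\tau(x+\gamma)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separate}]
Let $E$ be isomorphism of binary relations on $\omega$. By Proposition~\ref{prop:invariant}, it is separated in $U_\infty$. So $\FH$ holds there by Lemma~\ref{lem:FH}. By Theorem~\ref{thm:exact}, first-order rigidity holds for all manifolds, and type rigidity holds in dimension one.

Let $M\in U_\infty$ be a manifold of dimension at least two, and let $x\mapsto g_x$ be the map from Lemma~\ref{lem:family}. Regard $t(x)=\tp(g_x)$ as a real. The function $t$ is constant on cosets of $\cz$, and is definable from some real $z$. Choose a countable $J\in L$ with $z\in W^0_\infty$, where $W^0=L[c\rest J]$.

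Fix $i\in\omega_2\setminus J$, and put
\[
W^1=W^0[x_i],\qquad W^2=W^0[x_i+\gamma_i].
\]
The model $U$ is obtained from either of these by adding $\omega_2$ Cohen reals, namely $\gamma_i$ and the remaining coordinates of $c$. The real $t(x_i)=t(x_i+\gamma_i)$ is definable from $z$ and $x_i$, and also from $z$ and $x_i+\gamma_i$. By Lemma~\ref{lem:homogeneous}, it lies in $W^1_\infty\cap W^2_\infty$. By Lemmas~\ref{lem:turbulence} and~\ref{lem:intersection}(b), it therefore lies in $W^0_\infty$.

There are $\aleph_2$ choices of $i$, while $W^0_\infty$ has $\aleph_1$ reals. So $t(x_i)=t(x_j)$ for some $i\neq j$. By mutual genericity, $x_i-x_j\notin\cz$. Thus $g_{x_i}$ and $g_{x_j}$ have the same type and are not conjugate in $\Homeo(M)$.
\end{proof}

\end{document}
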